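\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{brooks}{Brooks' Theorem}
\newtheorem{statement}{Statement}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{maindef}{Definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Non-degenerate colorings in Brooks' Theorem:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of a graph is \textit{$(c,p)$-nondegenerate} if at least
$c$ colors appear in the neighborhood of each vertex of degree $p$ or
more. Gravin showed that the coloring in Brooks' Theorem can be chosen
$(c,p)$-nondegenerate, with $p$ of order $c^4$.

We give a short proof of this theorem, with the smaller value
$p=4c^2(c+2)$. It consists of one extremal choice and one counting
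argument, and the only result it quotes is Brooks' Theorem.
\end{abstract}

\section*{Introduction}

All graphs are finite and simple. We write $N_G(v)$ and $d_G(v)$ for
the neighborhood and the degree of a vertex $v$, and $\Delta(G)$ and
$\chi(G)$ for the maximum degree and the chromatic number of $G$. The
subgraph induced on a set $W$ is $G(W)$, and $e(W)$ is the number of
its edges. Our starting point is the following classical result [1].

\begin{brooks}
If $D\geq 3$, $\Delta(G)\leq D$ and $G$ does not contain $K_{D+1}$,
then $\chi(G)\leq D$.
\end{brooks}

Proper colorings with several colors in each neighborhood are studied
under the names dynamic, conditional and $r$-hued; see the survey [2].
In general they need more colors than Brooks' Theorem allows. Gravin
[3] found that no extra colors are needed if the requirement is placed
only on vertices whose degree exceeds a threshold, and that this
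threshold does not depend on $D$.

\begin{maindef}
For integers $p\geq c\geq 2$, a vertex coloring of $G$ is
\textit{$(c,p)$-nondegenerate} if it uses at least $c$ colors on
$N_G(v)$ whenever $d_G(v)\geq p$.
\end{maindef}

\begin{theorem}\label{main}
Let $D\geq 3$ and $c\geq 2$ be integers, and put $p=4c^2(c+2)$. Every
graph $G$ with $\Delta(G)\leq D$ that does not contain $K_{D+1}$ has a
proper $(c,p)$-nondegenerate coloring with $D$ colors.
\end{theorem}

Gravin's theorem is this assertion with $p=(c^3+8c^2+19c+6)(c+1)$; in
the journal version of [3] the last factor is $c-1$. Lowering $p$
strengthens the assertion, and for $c\geq 2$
$$(c^3+8c^2+19c+6)(c-1)-4c^2(c+2)=c^4+3c^3+3c^2-13c-6>0,$$
so Theorem \ref{main} contains both versions. For $c=2$ and $D\geq 8$,
Karpov [4] obtained a sharper result, covering all vertices of degree
at least $2$ outside an explicit family of exceptional graphs. For
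general $c$ we know of no earlier proof other than that of [3].

We keep the outline of [3]. The vertices are divided into $c+1$ parts,
each with its own palette, by minimizing a weighted number of edges
inside the parts, in the manner of Lov\'asz [5]. Then a clique on $c$
vertices is added to the neighborhood of each vertex of large degree
that sees too few parts. Our Statements \ref{own} and \ref{slack} are
adapted from Statements 4 and 8 in the arXiv version of [3].

The two long arguments of [3] are not needed. The first removes large
cliques from the parts by chains of recolorings (Theorem 2 there;
related partition theorems are in [6] and [7]). We avoid it by
minimizing only over partitions that come from proper $D$-colorings.
The second, which is the main one (Lemma 1 there), positions the added
cliques by means of a minimal counterexample, nested exchanges and a
case analysis. We instead choose the vertices of the cliques one at a
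time and count the choices that keep the parts colorable. This method
of counting is due to Rosenfeld [8], and our use of it is modeled on
the treatment of independent transversals by Wanless and Wood [9]. The
new step that makes it applicable is Statement \ref{test}, a linear
inequality which guarantees that a choice preserves colorability.

\section*{Proof of the main theorem}

If $D<p$, no vertex has degree $p$ or more, and Brooks' Theorem
suffices. So let $D\geq p$. Write $D=\alpha_1+\dots+\alpha_{c+1}$ with
integers $\alpha_i$ that differ from each other by at most one. Since
$D\geq p\geq (c+1)(c+2)$, we have
\begin{equation}\label{alpha}
\alpha_i\geq \frac{D}{c+1}-1\geq\frac{D}{c+2}\geq 4c^2 .
\end{equation}
In the first part we choose the partition, and in the second we add
the cliques.

\section*{The first part.}

\begin{definition}
A partition of $V(G)$ into parts $V_1,\dots,V_{c+1}$, some of which
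may be empty, is \textit{suitable} if $\chi(G(V_i))\leq\alpha_i$ for
all $i$.
\end{definition}

A suitable partition exists: group the $D$ color classes given by
Brooks' Theorem. If a vertex is moved to a part $V_j$ in which it has
fewer than $\alpha_j$ neighbors, the partition remains suitable,
because one of the $\alpha_j$ colors is free for this vertex. All
moves below are of this kind.

Fix a suitable partition that minimizes
$$\Phi=\sum_{i=1}^{c+1}\frac{e(V_i)}{\alpha_i}$$
among all suitable partitions. Let $A$ be the set of vertices of degree
at least $p$ that have neighbors in at most $c-1$ parts. For $u\in V_i$
put
$$a(u)=|N_G(u)\cap A|,\qquad s(u)=\alpha_i-d_{G(V_i)}(u).$$

\begin{statement}\label{own}
A vertex of $A$ has no neighbor in its own part.
\end{statement}

\begin{proof}
Otherwise we decrease $\Phi$ by moving it to a part in which it has no
neighbor.
\end{proof}

\begin{statement}\label{slack}
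Every vertex $u$ satisfies $s(u)\geq a(u)/(c+2)$.
\end{statement}

\begin{proof}
Let $u\in V_i$. If the inequality fails, then $s(u)<\alpha_i a(u)/D$ by
(\ref{alpha}). Put $\lambda=1-a(u)/D$, and let $b_j$ be the number of
neighbors of $u$ in $V_j\setminus A$. By Statement \ref{own},
$b_i=\alpha_i-s(u)>\lambda\alpha_i$. On the other hand,
$$\sum_j b_j\leq D-a(u)=\sum_j\lambda\alpha_j .$$
Hence $b_j<\lambda\alpha_j$ for some $j\neq i$.

Each vertex of $N_G(u)\cap A\cap V_j$ has no neighbors in at least two
parts. Move it to such a part other than $V_j$. The moved vertices are
pairwise nonadjacent by Statement \ref{own}, so the partition stays
suitable and $\Phi$ does not change. None of them enters $V_i$, which
contains their neighbor $u$. Now $u$ has $b_i$ neighbors in $V_i$ and
$b_j<\alpha_j$ neighbors in $V_j$. Moving $u$ to $V_j$ changes $\Phi$ by
$b_j/\alpha_j-b_i/\alpha_i<0$, a contradiction.
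\end{proof}

In particular $s(u)\geq 0$ for all $u$. Call $u$ \textit{tight} if
$s(u)=0$ and \textit{loose} if $s(u)>0$. By Statement \ref{slack}, every
vertex with a neighbor in $A$ is loose.

\section*{The second part.}

Put $\beta=2c(c+2)$, so that $p=2\beta c$. For each $v\in A$ fix $c$
pairwise disjoint sets $P_{(v,1)},\dots,P_{(v,c)}\subseteq N_G(v)$ of
size $2\beta$. We obtain a family of sets $P_t$ indexed by
$T=A\times\{1,\dots,c\}$. These sets consist of loose vertices, and a
vertex $w$ lies in at most $a(w)$ of them.

\begin{definition}
A \textit{selection} on a set $J\subseteq T$ is a map $\sigma$ that
assigns to each $t\in J$ a vertex $\sigma(t)\in P_t$. The graph
$G_\sigma$ is obtained from $G$ by joining $\sigma(v,k)$ to
$\sigma(v,l)$ whenever $(v,k),(v,l)\in J$ and $k\neq l$, unless they are
adjacent already. The selection is \textit{good} if
$\chi(G_\sigma(V_i))\leq\alpha_i$ for all $i$.
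\end{definition}

Our goal is a good selection on $T$. Let $r_\sigma(w)$ be the number of
$t\in J$ with $\sigma(t)=w$. At most $(c-1)r_\sigma(w)$ edges are added
at $w$, so
\begin{equation}\label{degree}
d_{G_\sigma(V_i)}(w)\leq\alpha_i-s(w)+(c-1)r_\sigma(w)
\qquad\text{for } w\in V_i .
\end{equation}

\begin{definition}
Let $u\in V_i$ and $H=G(V_i)$. Let $X_u$ be the set of those
$x\in N_H(u)$ whose component in $H-u$ contains a loose vertex. For
each $x\in X_u$ fix a loose vertex $w_{ux}$ nearest to $x$ in $H-u$; it
is $x$ itself if $x$ is loose. The \textit{load} of $u$ under a
selection $\sigma$ is
$$L_\sigma(u)=r_\sigma(u)+\sum_{x\in X_u}
\frac{r_\sigma(w_{ux})}{s(w_{ux})}.$$
\end{definition}

\begin{remark}
The function $s$, and with it the words ``tight'' and ``loose'', always
refers to the original graph $G$. Thus $X_u$ and $w_{ux}$ do not depend
on $\sigma$. The vertices $w_{ux}$ for different $x$ may coincide.
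\end{remark}

\begin{statement}\label{test}
Let $\sigma$ be a good selection on $J$, let $t\in T\setminus J$, and
let $u\in P_t\cap V_i$. If $L_\sigma(u)<\alpha_i/c$, then the selection
$\tau$ that extends $\sigma$ by $\tau(t)=u$ is good.
\end{statement}

\begin{proof}
Suppose that $\tau$ is not good. Every edge of $G_\tau$ that is not in
$G_\sigma$ ends at $u$, so $\chi(G_\tau(V_i))>\alpha_i$. Let $K$ be a
minimal induced subgraph of $G_\tau(V_i)$ with $\chi(K)>\alpha_i$. Since
$\sigma$ is good, $K$ contains an edge $uu'$ that is not in $G_\sigma$.
The vertex $u'$ is selected, and therefore loose.

Minimality gives two standard properties of $K$. All its degrees are at
least $\alpha_i$, since a vertex of smaller degree could be colored
last. Also $K-u$ is connected, since otherwise we could color each of
its components together with $u$ and permute the colors to agree at
$u$.

Put $H=G(V_i)$. A tight vertex of $V_i$ has exactly $\alpha_i$ neighbors
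in $H$ and meets no added edge. Consequently
\begin{equation}\label{closed}
N_K(y)=N_H(y)\qquad\text{for every tight vertex } y\in V(K).
\end{equation}

Consider any $x\in N_H(u)\cap V(K)$. Follow a path from $x$ to $u'$ in
$K-u$ as far as its first loose vertex. By (\ref{closed}) this segment
is a path of $H-u$, so $x\in X_u$. Next follow a shortest path from $x$
to $w=w_{ux}$ in $H-u$. All its vertices before $w$ are tight, so by
(\ref{closed}) it never leaves $K$. Thus $w\in V(K)$ and
$d_K(w)\geq\alpha_i$. As $w\neq u$, we have $r_\tau(w)=r_\sigma(w)$, and
(\ref{degree}) applied to $\tau$ gives
$$1\leq (c-1)\,\frac{r_\sigma(w_{ux})}{s(w_{ux})}.$$
Summing over all such $x$, and allowing for the edges added at $u$, we
get
$$\alpha_i\leq d_K(u)\leq |N_H(u)\cap V(K)|+(c-1)\bigl(r_\sigma(u)+1\bigr)
\leq (c-1)\bigl(L_\sigma(u)+1\bigr).$$
The right side is less than $\alpha_i-\alpha_i/c+c-1$, which is less
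than $\alpha_i$ by (\ref{alpha}). This is a contradiction.
\end{proof}

Let $n(J)$ be the number of good selections on $J$. Our partition is
suitable, so $n(\emptyset)=1$.

\begin{lemma}\label{count}
If $J\subseteq T$ and $t\in T\setminus J$, then
$n(J\cup\{t\})\geq\beta\, n(J)$.
\end{lemma}

\begin{proof}
We use induction on $|J|$. By the induction hypothesis,
$n(J)\geq\beta\,n(J\setminus\{t'\})$ for every $t'\in J$, and
$n(J)\geq\beta^{|J|}>0$. (For $J=\emptyset$ both facts are trivial.)

Choose a good selection $\sigma$ on $J$ uniformly at random. Let
$t'\in J$ and $w\in P_{t'}$. A good selection with $\sigma(t')=w$ is
determined by its restriction to $J\setminus\{t'\}$, and this
restriction is good. Hence
$$\Pr[\sigma(t')=w]\leq\frac{n(J\setminus\{t'\})}{n(J)}\leq\frac1\beta .$$
Summing over $t'$ and applying Statement \ref{slack}, we find for every
vertex $w$ that
$$\mathbb{E}\,r_\sigma(w)\leq\frac{a(w)}{\beta}\leq\frac{s(w)}{2c}.$$
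Now take any $u\in P_t$, say $u\in V_i$. Since
$|X_u|\leq d_{G(V_i)}(u)=\alpha_i-s(u)$,
$$\mathbb{E}\,L_\sigma(u)\leq\frac{s(u)+|X_u|}{2c}\leq\frac{\alpha_i}{2c}.$$
The load is nonnegative, so $L_\sigma(u)\geq\alpha_i/c$ holds with
probability at most $1/2$. By Statement \ref{test}, at least $n(J)/2$
good selections on $J\cup\{t\}$ take the value $u$ at $t$. There are
$2\beta$ choices of $u$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{count}, $n(T)\geq\beta^{|T|}>0$, so there is a good
selection $\sigma$ on $T$. Color each $G_\sigma(V_i)$ properly with
$\alpha_i$ colors, using disjoint palettes for different $i$. The result
is a proper $D$-coloring of $G_\sigma$, and hence of $G$.

Let $d_G(v)\geq p$. If $v\notin A$, then $v$ has neighbors in at least
$c$ parts, and these parts have disjoint palettes. If $v\in A$, then its
$c$ distinct neighbors $\sigma(v,1),\dots,\sigma(v,c)$ form a clique in
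$G_\sigma$. In both cases at least $c$ colors appear on $N_G(v)$.
\end{proof}

\section*{Bibliography}

\begin{itemize}
\item[{[1]}] R.\,L.\,Brooks, \textit{On colouring the nodes of a
network}, Proc. Cambridge Philos. Soc. 37 (1941), 194--197.

\item[{[2]}] Y.\,Chen, S.\,Fan, H.-J.\,Lai, M.\,Xu, \textit{Graph
$r$-hued colorings---a survey}, Discrete Appl. Math. 321 (2022), 24--48.

\item[{[3]}] N.\,V.\,Gravin, \textit{Non-degenerate colorings in the
Brook's Theorem}, arXiv:0812.0372. Journal version:
\textit{Nondegenerate colourings in the Brooks theorem}, Diskret. Mat.
21:4 (2009), 105--128; Discrete Math. Appl. 19 (2009), 533--553.

\item[{[4]}] D.\,V.\,Karpov, \textit{Dynamic proper vertex colorings of
the graph}, Zap. Nauchn. Sem. POMI 381 (2010), 47--77; J. Math. Sci. 179
(2011), 601--615.

\item[{[5]}] L.\,Lov\'asz, \textit{On decomposition of graphs}, Studia
Sci. Math. Hungar. 1 (1966), 237--238.

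\item[{[6]}] O.\,V.\,Borodin, \textit{On decomposition of graphs into
degenerate subgraphs} (in Russian), Diskret. Analiz 28 (1976), 3--11.

\item[{[7]}] B.\,Bollob\'as, B.\,Manvel, \textit{Optimal vertex
partitions}, Bull. London Math. Soc. 11 (1979), 113--116.

\item[{[8]}] M.\,Rosenfeld, \textit{Another approach to non-repetitive
colorings of graphs of bounded degree}, Electron. J. Combin. 27:3
(2020), P3.43; arXiv:2006.09094.

\item[{[9]}] I.\,M.\,Wanless, D.\,R.\,Wood, \textit{A general framework
for hypergraph coloring}, SIAM J. Discrete Math. 36 (2022), 1663--1677;
arXiv:2008.00775.
\end{itemize}

\end{document}
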